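# Learning coefficients of multivariate Gaussian mixtures and log-canonical thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the learning coefficient of an overfitted mixture of Gaussians on $\mathbb R^N$, $N\ge2$, with unknown weights, means and covariance matrices. We prove that the upper bound of Yamazaki and Watanabe is the exact value when the number of superfluous components is at most an explicit number, which grows superexponentially with $N$. This range is optimal up to a factor $O(N)$. For a large number $H$ of components we show that the learning coefficient is asymptotic to an explicit multiple of $H^{N/(N+1)}$. Both results come from new lower bounds for log-canonical thresholds of determinantal ideals.

## 1. Introduction and main results

We compute the learning coefficient of Gaussian mixtures with unknown covariance matrices in a large range, and we find its asymptotic behaviour for many components. In Watanabe's theory [10], this invariant replaces half the number of parameters as the coefficient of the logarithmic term in the expansion of the marginal likelihood. Determining it for mixtures is a basic open problem of that theory, and the information criterion of Drton and Plummer [5] uses an upper bound in its place.

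Fix $N\ge 2$, and put
$$d=\frac{N(N+3)}2,\qquad \kappa=N(N+2),\qquad D_k=\binom{N+k}{N}.$$
Thus $D_2=d+1$ and $2D_2=(N+1)(N+2)$. Let $P$ be the $d$-dimensional space of real polynomials in $t=(t_1,\dots,t_N)$ of degree at most $2$ without constant term. We identify the Gaussian with mean $\mu$ and covariance matrix $\Sigma$ with $\theta=\mu\cdot t+\frac12t^T\Sigma t\in P$, and we write $g_\theta$ for its density.

Fix a compact set $\Theta\subset P$ of nondegenerate Gaussians. The model and the true density are
$$p_{a,\theta}=\sum_{i=1}^Ha_ig_{\theta_i},\qquad q=\sum_{c=1}^{H_0}b_cg_{\theta^*_c}.$$
Here $a$ runs over the probability simplex and $\theta$ over $\Theta^H$. The $b_c$ are positive with sum $1$, and the $\theta_c^*$ are distinct interior points of $\Theta$. Let $r=H-H_0\ge0$ be the number of superfluous components.

Fix $\alpha>0$. Let $\Pi$ be a prior whose density lies between two positive multiples of $\prod_ia_i^{\alpha-1}$. The uniform prior corresponds to $\alpha=1$.

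**Definition 1.1.** Put $K(a,\theta)=\int q\log(q/p_{a,\theta})$. The *learning coefficient* is
$$\lambda=\sup\Big\{s\ge 0\ \Big|\ \int K^{-s}\,d\Pi<\infty\Big\}.$$

Letting the superfluous weights tend to zero gives
$$2\lambda\le H_0(d+1)-1+\alpha r. \tag{1.1}$$
For $\alpha=1$ this is the bound of Yamazaki and Watanabe [11]. Our first result gives equality.

**Theorem 1.2.** *Let $0<\alpha\le1$ and $k=\lfloor\kappa/\alpha\rfloor$. If $r+d\le D_k/(N+1)$, then*
$$2\lambda=H_0(d+1)-1+\alpha r.$$

For $\alpha=1$ and $N=2,3,4$, this covers $r\le10$, $r\le 195$ and $r\le 4081$ respectively, for every $H_0$. For any given $r$, it covers all sufficiently small $\alpha$. Some restriction on $r$ is necessary.

**Theorem 1.3.** *Let $\alpha=1$. If $r\ge D_{(N+1)(N+2)}$, then the inequality (1.1) is strict. For fixed $N$ and $H_0$, and $H\to\infty$, one has*
$$2\lambda=c_NH^{N/(N+1)}+O\big(H^{(N-1)/(N+1)}\big),\qquad c_N=\frac{\big((N+2)!\big)^{N/(N+1)}}{N!}.$$

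Since $D_{(N+1)(N+2)}\le(1+1/N)^ND_\kappa$, the ranges in the two theorems are separated by a factor $O(N)$. We do not obtain the exact value of $\lambda$ beyond the range of Theorem 1.2, and that part of the problem remains open. The main term of Theorem 1.3 is valid for every $\alpha$; see Section 2.5.

Both theorems rest on bounds for complex log-canonical thresholds. For $\theta\in P_{\mathbb C}$, write $E(\theta)=\exp\theta\in\mathbb C[[t]]$. For a Gaussian, this is the moment generating function. Let $\pi$ be the operator which deletes the terms of degree at most $2$ from a power series.

**Definition 1.4.** For $1\le j\le r$, consider the matrix whose $r$ columns list the coefficients of $\pi E(\theta_1),\dots,\pi E(\theta_r)$. Let $\mathfrak a_{j,r}\subset\mathbb C[P_{\mathbb C}^r]$ be the ideal generated by its $j\times j$ minors, and let $c(\mathfrak a_{j,r})$ be its log-canonical threshold.

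**Theorem 1.5.** *Let $k\ge\kappa$ be an integer. Then*
$$c(\mathfrak a_{r,r})\ge\frac{2D_2}{k}\Big(1-\frac{r+d}{D_k}\Big). \tag{1.2}$$
*If $j=D_k-D_2$ is at most $r$, then also*
$$c(\mathfrak a_{j,r})\ge\frac{2D_2\,(r-j)}{kD_k}. \tag{1.3}$$

We deduce this from the following statement, which says that a large family of jets has exponentials with a large span.

**Proposition 1.6.** *Let $R=\mathbb C[\tau]/(\tau^e)$, and view $P_R=P\otimes_{\mathbb R} R$ as a complex affine space of dimension $de$. Let $L\subset R[[t]]$ be a finitely generated $R$-submodule. Suppose that the Zariski closed set*
$$X(L)=\{\theta\in P_R\mid E(\theta)\in L\}$$
*is nonempty, of codimension $A$. Then, for every integer $k\ge\kappa$,*
$$\dim_{\mathbb C}L\ge D_k\Big(e-\frac{kA}{2D_2}\Big).$$

### 1.7. Some context and notation

Aoyagi [1] studied the learning coefficient of univariate Gaussian mixtures with known variance. Rousseau and Mengersen [9] showed that the superfluous components of a mixture are emptied when $\alpha<d/2$. They assume a linear independence condition on second derivatives, which fails here because $g_\theta$ satisfies the heat equation. Ho and Nguyen [7] showed that this failure slows down parameter estimation. To our knowledge, neither equality in (1.1) nor the order of growth of $\lambda$ was known for $N\ge2$ with unknown covariance matrices.

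We use Mustaţă's description of the log-canonical threshold by jets [8], which is applied to reduced-rank regression in [2]. The passage to leading monomials in Proposition 1.6 is in the spirit of de Fernex, Ein and Mustaţă [4]. For upper bounds we shrink all variables and impose conditions on the first few homogeneous components. This is a real, weighted form of an argument of Cluckers and Veys [3].

For a power series, $\|\cdot\|_M$ is the Euclidean norm of its coefficients of degree at most $M$. The notation $F\ll G$ means $|F|\le CG$, with $C$ independent of the small parameter $\delta>0$ and of the variables of integration. We often use that the $D_k$ monomials $t^m$ with $|m|\le k$ have mean degree $kN/(N+1)$.

## 2. Proofs of the main results

### 2.1. Thresholds and jets

We first recall two facts. For an ideal $\mathfrak a\subset\mathbb C[x_1,\dots,x_n]$, let $\mathrm{Cont}^{\ge M}(\mathfrak a)$ be its set of zeros in $(\mathbb C[\tau]/(\tau^M))^n$. By [8, Corollary 0.2],
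$$c(\mathfrak a)=\inf_{M\ge1}\frac{\operatorname{codim}\mathrm{Cont}^{\ge M}(\mathfrak a)}{M}. \tag{2.1}$$
If $\mathfrak a$ is generated by real polynomials $f_1,\dots,f_l$, then
$$(\max_i|f_i|)^{-s}\text{ is locally integrable on }\mathbb R^n\text{ for }s<c(\mathfrak a). \tag{2.2}$$
This follows by changing variables along a log resolution defined over $\mathbb R$, which exists by [6].

*Proof of Proposition 1.6.* Write $\theta=\theta'+\theta''$, with $\theta'$ linear and $\theta''$ quadratic in $t$, and accordingly $P_R=P'_R\oplus P''_R$. Let $\theta_0$ be a general point of a component of $X(L)$ of dimension $de-A$.

By the constant rank theorem, this component has a local holomorphic parametrization $\theta(u,v)$, with $\theta(0,0)=\theta_0$, such that $\theta''$ depends only on $u$ and is an immersion in $u$. The vectors
$$\eta_i=\partial_{u_i}\theta''(0)\in P''_R,\qquad \xi_i=\partial_{v_i}\theta(0,0)\in P'_R$$
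are linearly independent over $\mathbb C$, and there are $de-A$ of them. Let $T'$ and $T''$ be the $R$-spans of the $\xi_i$ and of the $\eta_i$. Then
$$\dim_{\mathbb C} T'+\dim_{\mathbb C} T''\ge de-A.$$

Put $L'=E(-\theta_0)L$. The function $E(\theta(u,v)-\theta_0)$ takes its values in the finite-dimensional space $L'$. So its derivatives $\partial_u^\beta\partial_v^\gamma$ at the origin also lie in $L'$. Such a derivative is a sum over the partitions of the differentiations into blocks, each block contributing as a factor the corresponding derivative of $\theta$.

Give weight $2$ to each $\partial_{u_i}$ and weight $1$ to each $\partial_{v_i}$. Every factor has degree at most $2$ in $t$, and at most $1$ if its block contains some $\partial_{v_i}$. Hence a block with at least two elements gives a factor of degree less than its weight. It follows that $L'$ contains
$$\eta^\beta\xi^\gamma+\big(\text{terms of degree less than }2|\beta|+|\gamma|\big).$$
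Let $L_s$ be the $R$-module of degree $s$ components of the polynomials of degree at most $s$ in $L'$. Then $\dim L\ge\sum_s\dim L_s$. Moreover, $L_s$ contains every product of elements of $T'$ and $T''$ of total degree $s$.

Now order the monomials lexicographically. For $|m|=1$, resp. $|m|=2$, consider the elements of $T'$, resp. $T''$, which involve no monomial larger than $t^m$. Their coefficients of $t^m$ form an ideal $(\tau^{w_m})$ of $R$, with $0\le w_m\le e$. We have
$$\sum_{|m|=1,2}w_m=de-\dim T'-\dim T''\le A.$$
For arbitrary $m$, let $w(m)$ be the minimum of $\sum_iw_{m_i}$ over all decompositions $m=\sum_i m_i$ with $|m_i|\in\{1,2\}$. Taking products, we see that $L_{|m|}$ contains an element $\tau^{w(m)}t^m+(\text{smaller monomials})$. Therefore
$$\dim L\ge\sum_{|m|\le k}\big(e-w(m)\big). \tag{2.3}$$

It remains to bound the mean of $w(m)$. Let $x$ be the mean of the $w_m$ with $|m|=1$, and $2y$ the mean of those with $|m|=2$. Then
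$$y+\frac{x-y}{N+2}=\frac{Nx+N(N+1)y}{\kappa}\le\frac A\kappa .$$
Choose a probability vector on $\{1,\dots,N\}$ uniformly at random, and draw $i_1,\dots,i_s$ independently from it. By the Dirichlet integral, $t_{i_1}\cdots t_{i_s}$ is uniformly distributed among the monomials of degree $s$. The same holds for each $t_{i_l}$ in degree $1$, and for each $t_{i_l}t_{i_{l'}}$ with $l\ne l'$ in degree $2$.

Group the $s$ factors into $h$ pairs and $s-2h$ singletons. This shows that the mean of $w(m)$ over $|m|=s$ is at most $2hy+(s-2h)x$, for any $0\le h\le s/2$.

Put $\sigma=kN/(N+1)$. Since $k\ge\kappa$ and $N\ge2$, we have $\sigma\ge N+2$. If $x\le y$, take $h=0$. The mean of $w(m)$ over $|m|\le k$ is then at most $\sigma x\le\sigma A/\kappa$. If $x>y$, take $h=\lfloor s/2\rfloor$. The mean is then at most
$$\sigma y+(x-y)\le\sigma\Big(y+\frac{x-y}{N+2}\Big)\le\frac{\sigma A}\kappa.$$
As $\sigma/\kappa=k/(2D_2)$, the proposition follows from (2.3). ∎

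*Proof of Theorem 1.5.* Put $\mathcal O=\mathbb C[[\tau]]$ and fix $M\ge1$. Take an arc $(\theta_1,\dots,\theta_r)$ along which $\mathfrak a_{j,r}$ has order at least $M$, and put $f_i=\pi E(\theta_i)\in\mathcal O[[t]]$.

Perform column elimination on $f_1,\dots,f_r$, always using as pivot an entry of least order among the remaining columns. The orders $\varepsilon_1\le\varepsilon_2\le\cdots$ of the pivots, possibly infinite, satisfy $\varepsilon_1+\dots+\varepsilon_j=\operatorname{ord}\mathfrak a_{j,r}$. Put $e_l=\min(\varepsilon_l,M)$. After permuting the $\theta_i$, we have
$$0\le e_1\le\dots\le e_j\le M,\qquad e_1+\dots+e_j\ge M,$$
and
$$f_i\in\mathcal Of_1+\dots+\mathcal Of_{l-1}+\tau^{e_l}\mathcal O[[t]]\qquad(1\le l\le j,\ l\le i\le r). \tag{2.4}$$
For given $(e_l)$, the conditions (2.4) define a constructible set $Y$ of jets modulo $\tau^M$. Finitely many such sets and their permutations cover $\mathrm{Cont}^{\ge M}(\mathfrak a_{j,r})$. By (2.1), it suffices to bound the codimension of $Y$.

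Suppose first that $j=r$, and let $\beta$ be the right-hand side of (1.2). We may assume $\beta>0$. Fix $\theta_1,\dots,\theta_{i-1}$, and put $R=\mathcal O/(\tau^{e_i})$. By (2.4), the reduction of $\theta_i$ lies in $X(L)$, where
$$L=R[t]_{\le2}+\sum_{l<i}R\,E(\theta_l),\qquad\dim L\le(d+r)e_i.$$
By Proposition 1.6, this set has codimension at least $\beta e_i$. Adding over $i$ gives $\operatorname{codim}Y\ge\beta M$, which proves (1.2).

Now let $j=D_k-D_2$. Fix $(\theta_1,\dots,\theta_j)$ in the projection of $Y$. Put $e=e_j$, $R=\mathcal O/(\tau^e)$ and
$$L=R[t]_{\le2}+\sum_{l\le j}R\,E(\theta_l).$$
By (2.4), the element $\tau^{e-e_l}f_l$ lies in the $R$-span of $f_1,\dots,f_{l-1}$. Hence
$$\dim L\le D_2e+\sum_{l\le j}(e-e_l)\le D_ke-M.$$
By Proposition 1.6, $X(L)$ has codimension at least $2D_2M/(kD_k)$. It contains the reductions of the $r-j$ remaining $\theta_i$, and (1.3) follows. ∎

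We now turn to volumes. Write $\omega$ for the measure $\prod_ia_i^{\alpha-1}\,da\,d\theta$, where the weights are nonnegative and no longer required to have sum $1$. For $b>0$, a compact interval $I\subset(0,\infty)$ and a ball $U\subset P$, put
$$\Omega_\delta=\Big\{(a,\theta)\in I\times[0,2]^r\times U^{r+1}\ \Big|\ \Big\|\sum_{i=0}^ra_iE(\theta_i)-b\Big\|_M\le\delta\Big\}.$$
Let $\gamma(r)$ be the supremum of all $\sigma$ such that, for all $b,I,U$, one has $\omega(\Omega_\delta)\ll\delta^\sigma$ for some $M$.

**Lemma 2.2.** *One has $\gamma(0)\ge d+1$. If $\alpha\le1$ and $c(\mathfrak a_{j,r})\ge\alpha$, then $\gamma(r)\ge d+1+\alpha j$.*

*Proof.* For $a\neq0$ and $x\in P$, send $(a,x)$ to the part of degree at most $2$ of $aE(x)$. This map is injective, with Jacobian $a^d$. The first assertion follows.

For the second, choose $M$ so large that the minors with rows of degree at most $M$ generate $\mathfrak a_{j,r}$. Let $J(\theta_1,\dots,\theta_r)$ be the largest absolute value of these minors. Fix $0<s<\alpha$.

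We first let the true component vary. Multiply the series defining $\Omega_\delta$ by $uE(y)$, and integrate over $u\in[1,2]$ and $y\in U$. Since $E(\theta)E(y)=E(\theta+y)$, it suffices to bound the measure of the set on which
$$\Delta=aE(x)-b'E(y)+\sum_{i=1}^ra_iE(\theta_i)$$
satisfies $\|\Delta\|_M\ll\delta$. Here all of $a,x,b',y,a_i,\theta_i$ vary in bounded sets, and $a,b'$ stay away from zero.

The pairs $(a,x)$ and $(-b',y)$ now play the same role, and their signs will not matter. So we may restrict to the part where
$$J(\theta_1-x,\dots,\theta_r-x)\ \ge\ J_y:=J(\theta_1-y,\dots,\theta_r-y). \tag{2.5}$$
Fix $b',y,\theta_1,\dots,\theta_r$ with $J_y>0$. By the first paragraph, we can use the part $\eta$ of $\Delta$ of degree at most $2$ as coordinates in place of $(a,x)$. It ranges over a set of volume $\ll\delta^{d+1}$.

Fix $\eta$ as well. Then $a$, $x$ and the coefficients of $\Delta$ of degree at most $M$ are rational functions of $(a_1,\dots,a_r)$ of bounded degree. The derivative $\partial\Delta/\partial a_i$ has the form $E(\theta_i)+h_iE(x)$, with $h_i$ a polynomial of degree at most $2$. It has no terms of degree at most $2$, since $\eta$ is fixed. Thus
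$$\frac{\partial\Delta}{\partial a_i}=E(x)\cdot\pi E(\theta_i-x).$$
On series truncated at degree $M$, multiplication by $E(x)$ is bounded and has bounded inverse. By (2.5), some $j\times j$ minor of the Jacobian matrix of $(a_1,\dots,a_r)\mapsto\Delta$ is therefore $\gg J_y$ in absolute value.

Divide the set according to which minor is largest, and fix the $r-j$ weights which do not index its columns. The other $j$ weights are mapped to $j$ coefficients of $\Delta$, which lie in a cube of side $\ll\delta$. By Bézout's theorem, each point has a bounded number of nondegenerate preimages. By change of variables, these $j$ weights lie in a set of Lebesgue measure
$$\ll\delta^j/J_y. \tag{2.6}$$
The same bound then holds for the Lebesgue measure of the admissible $(a_1,\dots,a_r)$.

Since $s<\alpha$, the function $\prod a_i^{\alpha-1}$ is locally in $L^{1/(1-s)}$. By Hölder's inequality, the weighted measure of the admissible $(a_1,\dots,a_r)$ is $\ll\delta^{sj}J_y^{-s}$. Finally, $J_y^{-s}$ is integrable over the variables fixed at the start, by (2.2). Hence $\omega(\Omega_\delta)\ll\delta^{d+1+sj}$. Let $s$ tend to $\alpha$. ∎

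The next lemma separates the true components.

**Lemma 2.3.** *One has*
$$2\lambda+1\ \ge\ \min\Big(\alpha r_0+\sum_{c=1}^{H_0}\gamma(r_c)\Big),$$
*where the minimum is over all nonnegative integers $r_0,\dots,r_{H_0}$ with sum $r$.*

*Proof.* Put $p=p_{a,\theta}$ and $\Delta=\sum_ia_iE(\theta_i)-\sum_cb_cE(\theta_c^*)$. The coefficients of $\Delta$ are the numbers $\int x^m(p-q)/m!$. By the Cauchy–Schwarz inequality and the compactness of $\Theta$, for each fixed $M$,
$$\|\Delta\|_M^2\ll\int(\sqrt p-\sqrt q)^2\le K.$$
Rescaling $a$ by a factor in $[1,1+\delta]$, we obtain
$$\delta\cdot\Pi(K\le\delta^2)\ll\omega\big\{(a,\theta)\in[0,2]^H\times\Theta^H\ \big|\ \|\Delta\|_M\ll\delta\big\}. \tag{2.7}$$
By compactness, it suffices to estimate the right-hand side, for large $M$, near a point $(a^0,\theta^0)$ at which $\Delta=0$.

Let $\varphi$ run over the distinct values among the $\theta^0_i$ and the $\theta_c^*$. Put $b_\varphi=b_c$ if $\varphi=\theta_c^*$, and $b_\varphi=0$ otherwise. Then
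$$\Delta=\sum_\varphi E(\varphi)\Delta_\varphi,\qquad\Delta_\varphi=\sum_{\theta_i^0=\varphi}a_iE(\theta_i-\varphi)-b_\varphi .$$
Let $(S,\mathfrak m)$ be the local ring of $\mathbb R^H\times P^H$ at $(a^0,\theta^0)$. Let $\mathfrak b\subset S$ be generated by the coefficients of $\Delta$.

Over the finite-dimensional algebra $S/(\mathfrak b+\mathfrak m^l)$, each $\Delta_\varphi$ is a polynomial in $t$. Exponentials of distinct elements of $P$ are linearly independent over $\mathbb R[t]$, so all these polynomials vanish. This holds for every $l$. By Krull's intersection theorem, the coefficients of each $\Delta_\varphi$ lie in $\mathfrak b$. Consequently, for every $M'$ there is an $M$ such that $\|\Delta_\varphi\|_{M'}\ll\|\Delta\|_M$ near $(a^0,\theta^0)$.

The $\Delta_\varphi$ involve disjoint sets of variables, so the measure is bounded by a product. For $\varphi=\theta_c^*$, the corresponding weights $a_i^0$ have sum $b_c>0$. Say there are $r_c+1$ of them. One of these weights stays away from zero near our point, so this group contributes $\ll\delta^\sigma$ for each $\sigma<\gamma(r_c)$.

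For the other $\varphi$, the constant term of $\Delta_\varphi$ shows that all weights in the group are $\ll\delta$. If there are $r_0$ such weights in total, they contribute $\ll\delta^{\alpha r_0}$. Together with (2.7), this proves the lemma. ∎

**Lemma 2.4.** *The bound (1.1) holds. If $k\ge2$ and $D_{k-1}\le r+1$, then also*
$$2\lambda+1\le(H_0-1)(d+1)+\frac{\kappa(r+1)}k+\frac{D_k}{N+1}. \tag{2.8}$$

*Proof.* We bound $\Pi(K\ll\delta^2)$ from below. Use one component to approximate each of $(b_c,\theta_c^*)$, $c\ge2$, to within $\delta$. This gives a factor $\gg\delta^{(H_0-1)(d+1)}$. By the log-sum inequality, we are reduced to the case $H_0=1$, with $r+1$ components.

After an affine change of coordinates, $q$ is the standard Gaussian and $\theta^*=|t|^2/2$. Write $p=\sum_{i=0}^r a_ig_{\theta^*+\theta_i}$. For $\theta$ in a small neighbourhood of $0$, we have $g_{\theta^*+\theta}(x)\gg\exp(-5|x|^2/8)$. This function and its derivatives in $\theta$ of any fixed order are also $\ll\exp(-3|x|^2/8)$. Since $K\le\int(p-q)^2/p$, we get $K\ll\delta^2$ as soon as
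$$|p-q|\ll\delta\exp(-3|x|^2/8). \tag{2.9}$$
This holds when $|\theta_0|\le\delta$ and $a_1,\dots,a_r\le\delta$, with the other $\theta_i$ in that neighbourhood. This set has measure $\gg\delta^{d+\alpha r}$, which gives (1.1).

For (2.8), we first construct a positive quadrature rule. Work modulo terms of degree $k$, in a space of dimension $D=D_{k-1}$. The series $\exp(z\cdot t)$, $z\in\mathbb R^N$, span this space. The series $G=\exp(|t|^2/2)$ lies in the interior of their convex cone, because a nonzero nonnegative polynomial has positive Gaussian integral. So $G$ lies in the interior of the cone generated by finitely many of them.

After a small generic perturbation of these points $z$, the series $G$ is not in the span of any $D-1$ of the corresponding series. By Carathéodory's theorem, $G$ is then a combination of $D$ linearly independent ones, with all coefficients positive. Repeating points if necessary, we obtain weights $a_0^0,\dots,a_r^0>0$ and elements $\zeta_i^0=z_i\cdot t-|t|^2/2$ of $P$ such that
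$$\sum_ia_i^0E(\zeta_i^0)\equiv1$$
and such that the $E(\zeta_i^0)$ span the whole space.

Let $F_s(a,\zeta)$ be the degree $s$ part of $\sum_i a_iE(\zeta_i)$, with $a$ in the simplex. The map $(F_1,\dots,F_{k-1})$ vanishes at $(a^0,\zeta^0)$ and is a submersion there. Put $\rho=\delta^{1/k}$. Near $(a^0,\zeta^0)$, the conditions
$$|F_s|\le\rho^{k-s}\qquad(1\le s<k) \tag{2.10}$$
define a set of measure $\gg\rho^B$, where
$$B=\sum_{1\le|m|\le k}(k-|m|)=k\Big(\frac{D_k}{N+1}-1\Big).$$

Now put $\theta_i(t)=\zeta_i(\rho t)$. This substitution has Jacobian $\rho^{\kappa(r+1)}$. Taking Fourier transforms, we see that the coefficient of $\rho^s$ in the Taylor expansion of $p$ is $F_s(-\partial_x)q$. By Taylor's formula, (2.10) implies (2.9). Hence $\Pi(K\ll\delta^2)\gg\rho^{B+\kappa(r+1)}$ when $H_0=1$, and (2.8) follows. ∎

*Proof of Theorem 1.2.* We have $k\ge\kappa$. For $1\le r'\le r$, the hypothesis and (1.2) give
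$$c(\mathfrak a_{r',r'})\ge\frac{(N+1)(N+2)}{k}\cdot\frac N{N+1}=\frac\kappa k\ge\alpha.$$
By Lemma 2.2, $\gamma(r')\ge d+1+\alpha r'$ for $0\le r'\le r$. Lemma 2.3 then gives $2\lambda+1\ge H_0(d+1)+\alpha r$. The opposite inequality is (1.1). ∎

*Proof of Theorem 1.3.* Take $k=(N+1)(N+2)$ and $r\ge D_k$. Then (2.8) gives
$$2\lambda+1\le(H_0-1)(d+1)+\frac{N(r+1)+r}{N+1}<H_0(d+1)+r,$$
so (1.1) is strict.

Now let $r$ be large, and put $\varrho=\big((N+2)!\,r\big)^{1/(N+1)}$. For $k=\lceil\varrho\rceil$ we have $D_{k-1}\le r+1$, and (2.8) gives
$$2\lambda\le\frac{N\varrho^N}{(N+1)!}+\frac{\varrho^N}{(N+1)!}+O(\varrho^{N-1})=\frac{\varrho^N}{N!}+O(\varrho^{N-1}).$$
This is the required upper bound.

For the lower bound, let $k$ be the largest integer with
$$D_k\Big(1+\frac k{2D_2}\Big)\le r. \tag{2.11}$$
Then $k=\varrho+O(1)$. For $j=D_k-D_2$, the bound (1.3) gives $c(\mathfrak a_{j,r})\ge1$. So $\gamma(r)\ge D_k$ by Lemma 2.2. It follows that there is a constant $C=C(N)$ with
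$$\min\big(\gamma(u),u\big)\ge c_Nu^{N/(N+1)}-Cu^{(N-1)/(N+1)}$$
for all integers $u\ge0$. Insert this in Lemma 2.3, and use that $u\mapsto u^{N/(N+1)}$ is subadditive. ∎

### 2.5. Other Dirichlet parameters

We end by showing that, for many components, the main term does not depend on the prior on the weights.

**Theorem 2.6.** *For fixed $N$, $H_0$ and $\alpha>0$, one has $2\lambda\sim c_NH^{N/(N+1)}$ as $H\to\infty$.*

*Proof.* The upper bound (2.8) does not involve $\alpha$. For $\alpha\ge1$ the prior density is bounded, so the lower bound follows from Theorem 1.3.

Let $\alpha<1$. Fix $0<\varepsilon<1$, let $r$ be large, and put $r'=\lfloor(1-\varepsilon)r\rfloor$. Define $k$ by (2.11) with $r'$ in place of $r$, and put $j=D_k-D_2$. Then $c(\mathfrak a_{j,r'})\ge1$.

The part of $\Omega_\delta$ on which at least $\varepsilon r$ of the weights $a_1,\dots,a_r$ are below $\delta^\varepsilon$ has measure $\ll\delta^{\alpha\varepsilon^2r}$. On the rest, we may assume after a permutation that $a_1,\dots,a_{r'}\ge\delta^\varepsilon$.

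Run the proof of Lemma 2.2 with the minors of these $r'$ columns. The other $r-r'$ components are held fixed, so they only add a fixed series to $\Delta$. On the $j$ weights in (2.6), the density is $\ll\delta^{-\varepsilon j}$. Their weighted measure is therefore $\ll\delta^{-\varepsilon j}(\delta^j/J_y)^s$ for every $0<s<1$. The remaining weights have finite total measure. Thus
$$\gamma(r)\ge\min\big(\alpha\varepsilon^2r,\ (1-\varepsilon)j\big).$$
Since $j\sim c_N(r')^{N/(N+1)}$ and $\varepsilon$ is arbitrary, we get $\gamma(r)\ge(c_N-o(1))r^{N/(N+1)}$. Lemma 2.3 and subadditivity finish the proof. ∎
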